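\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amstext,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{parn}{}[subsection]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Proper triangular $\mathbb{G}_a$-actions: a short proof]
{A short proof that proper triangular $\mathbb{G}_{a}$-actions on
$\mathbb{A}^{4}$ are translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz, Finston and Jaradat proved that the quotient of a locally trivial
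$\mathbb{A}^{3}$-bundle by a proper locally triangulable $\mathbb{G}_{a}$-action,
over a noetherian normal base of characteristic $0$, is a locally trivial
$\mathbb{A}^{2}$-bundle away from a closed subset of the base of codimension at
least $2$. We give a short algebraic proof. Over a discrete valuation ring,
it lifts invariants from the closed fiber by taking the equation of the orbit of a
well-chosen curve. Triangularity is used only on the fibers, so the argument
also yields Kaliman's theorem on proper actions on $\mathbb{A}^{4}$ that fix a
coordinate.
\end{abstract}
\maketitle

\section*{Introduction}

An action of the additive group $\Ga$ on an affine space is a \emph{translation}
if, in suitable polynomial coordinates, it is generated by a partial derivative.
In characteristic $0$ and in dimension at most $3$, the absence of fixed points
suffices for this. The result is due to Rentschler \cite{Ren68} for the plane, to
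Snow \cite{Snow88} for triangular actions on $\Aff^{3}$, and to Kaliman
\cite{Kal04} for all actions on $\Aff^{3}$. On $\Aff^{4}$ there are fixed point
free triangular actions which are not proper, and on $\Aff^{5}$ there are proper
triangular actions which are not translations \cite{Win90,DevFin95}.

This singles out proper actions on $\Aff^{4}$. Deveney, Finston and van Rossum
\cite{DFvR04} treated the triangular ones that are locally trivial in the Zariski
topology, and Dubouloz and Finston \cite{DubFin14} the twin-triangular ones.
Dubouloz, Finston and Jaradat then settled the triangular case by regarding
$\Aff^{4}$ as a family of affine $3$-spaces over a line. Their main result
\cite{DFJ14}, which we reprove here, allows a much more general base.

\begin{thm*}
Let $E\to X$ be a Zariski locally trivial $\Aff^{3}$-bundle, where $X$ is a
noetherian normal scheme over a field of characteristic $0$. Suppose that
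$\mathbb{G}_{a,X}$ acts on $E$ properly and that the action is locally
triangulable. Denote by $\mathfrak{X}=E/\mathbb{G}_{a,X}$ the geometric quotient,
an algebraic space over $X$. Then $\mathfrak{X}_{U}\to U$ is a Zariski locally
trivial $\Aff^{2}$-bundle for some open subscheme $U\subset X$ with
$\mathrm{codim}_{X}(X\setminus U)\geq2$.
\end{thm*}

The proof in \cite{DFJ14} works over a discrete valuation ring and has three
stages. Affine modifications bring the derivation into a convenient form. A
criterion for non-properness, which rests on an intersection count for plane
curves, then shows that the action is twin-triangulable. Finally, the quotient of
a proper twin-triangular action is shown to be affine by means of a general
position argument, Galois covers and a gluing construction. A second proof, for
fourfolds fibered over a curve, is due to Kaliman \cite{Kal18}, who replaced
triangularity by hypotheses on the fibers. It determines the structure of the
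categorical quotient using affine modifications and their complex analytic
analogues, and reaches other ground fields by the Lefschetz principle. Kaliman
also reports an independent proof, by Bhatwadekar and Gupta, of his theorem on
$\mathbb{C}^{4}$; we have not seen that proof.

The proof below needs no normal form for the derivation over the valuation ring
and no study of the quotient space. Its only non-elementary input is Sathaye's
theorem on $\Aff^{2}$-fibrations. As in \cite{DFJ14}, that theorem serves only to
recognize the quotient as a plane once it is known to be affine. The proof also
gives more than is stated above.

\begin{cor*}
The Theorem holds for every proper action, locally triangulable or not.
\end{cor*}
\begin{proof}
Triangulability is used only through Lemma \ref{lem:field}, to ensure that the
action on each fiber of $E\to X$ is a translation. By \cite{Kal04} and
\cite[Theorem 3.2]{DaiKal09}, every fixed point free action on $\Aff^{3}$ over a
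field of characteristic $0$ is a translation.
\end{proof}

\begin{cor*}[\cite{DFJ14,Kal18}]
Over a field $k$ of characteristic $0$, a proper $\Ga$-action on $\Aff^{4}_{k}$
which is triangular, or which fixes a coordinate, is a translation.
\end{cor*}
\begin{proof}
A triangular derivation maps the first coordinate $x$ to a constant. If this
constant is nonzero, a multiple of $x$ is a slice and the action is a translation.
So we may assume that $x$ is fixed, and apply the Theorem or the previous Corollary
over $X=\Spec(k[x])$, where necessarily $U=X$. A Zariski locally trivial
$\Aff^{2}$-bundle over an affine scheme is a vector bundle \cite{BCW77}, so
$\mathfrak{X}\simeq\Aff^{2}_{X}\simeq\Aff^{3}_{k}$. As $\mathfrak{X}$ is affine,
the $\Ga$-bundle $\Aff^{4}_{k}\to\mathfrak{X}$ is trivial.
\end{proof}

The idea of the proof is as follows. Over a discrete valuation ring, the closed
fiber has coordinates $(a,b,c)$ in which the action is generated by
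$\partial/\partial c$. A slice exists as soon as $a$ and $b$ lift to invariant
functions on the total space. The plane $\{b=0\}$ is the orbit of the line
$\{b=c=0\}$. We lift this line to a curve over the valuation ring, chosen to be
finite over the ring of invariants. Properness then makes the orbit map of the
curve finite, so its image is a hypersurface with an invariant equation $f$.
Nakayama's Lemma shows that $f$ reduces to a nonzero multiple of $b$.

Several ingredients are borrowed. The reduction to a discrete valuation ring and
the appeal to Sathaye's theorem come from \cite{DFJ14}. Proposition
\ref{prop:local} is an analogue, over an arbitrary discrete valuation ring
containing $\mathbb{Q}$, of \cite[Theorem 0.2(3)]{Kal18}. Using factoriality to
give invariant divisors invariant equations is standard, see for instance
\cite{DFvR04}. Adding a high power of a variable to force finiteness is the device
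of Nagata's proof of Noether normalization. What is new here, to our knowledge, is
the lifting argument of Section \ref{sec:lift}.

Section \ref{sec:background} fixes the terminology and deals with the fibers.
Section \ref{sec:reductions} reduces the Theorem to the lifting of $a$ and $b$, and
Section \ref{sec:lift} constructs the lifts.

\section{Background on proper and triangular $\mathbb{G}_{a}$-actions}
\label{sec:background}

\subsection{Proper actions and translations}

All rings are noetherian and contain $\mathbb{Q}$.

\begin{parn}\label{par:proper}
Let $B$ be a polynomial ring over a ring $A$. An action $\sigma$ of
$\mathbb{G}_{a,A}$ on $E=\Spec(B)$ corresponds to a locally nilpotent
$A$-derivation $\partial$ of $B$, its co-morphism being
$\exp(t\partial):B\to B[t]$. The action, or $\partial$, is \emph{proper} if
$(\mathrm{pr}_{2},\sigma):\mathbb{G}_{a,A}\times_{A}E\to E\times_{A}E$ is proper.
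This property is stable under base change on $A$. Since a proper morphism of affine
schemes is finite, it means that
\begin{equation}\label{eq:proper}
t\ \text{ is integral over the subring of }B[t]\text{ generated by }B
\text{ and }\exp(t\partial)(B).
\end{equation}
A proper $\partial$ is \emph{fixed point free}, that is, $\partial B$ generates the
unit ideal. Indeed, if $\partial B$ were contained in a maximal ideal
$\mathfrak{n}$, then by \eqref{eq:proper} the variable $t$ would be integral over
$B/\mathfrak{n}$.
\end{parn}

\begin{parn}
A \emph{slice} is an element $g\in B$ with $\partial g=1$. If there is one, then
$B=(\Ker\partial)[g]$ is a polynomial ring in $g$ over $\Ker\partial$; this is the
Slice Theorem \cite[Chapter 1]{Fre17}. A derivation $\partial$ of $B=A[y,z,u]$ is a
\emph{translation} if $B=A[a,b,c]$ for some $a,b,c$ with
$\partial a=\partial b=0$ and $\partial c=1$. In that case
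$E\simeq\Aff^{2}_{A}\times_{A}\mathbb{G}_{a,A}$ equivariantly, and the geometric
quotient is $\Aff^{2}_{A}$. We will use the following result.
\end{parn}

\begin{thm}[Sathaye \cite{Sat83}]\label{thm:Sathaye}
Let $A$ be a discrete valuation ring containing $\mathbb{Q}$, with fraction field
$K$ and residue field $\kappa$, and let $R$ be a finitely generated flat
$A$-algebra. If $R\otimes_{A}K$ and $R\otimes_{A}\kappa$ are polynomial rings in two
variables over $K$ and $\kappa$ respectively, then $R$ is a polynomial ring in two
variables over $A$.
\end{thm}

\subsection{Triangular actions over a field}

A derivation of $A[y,z,u]$ is \emph{triangular} if it has the form
\[
\partial=r\,\partial_{y}+q(y)\,\partial_{z}+p(y,z)\,\partial_{u},\qquad
r\in A,\quad q\in A[y],\quad p\in A[y,z].
\]
An action on an $\Aff^{3}$-bundle $E\to X$ is \emph{locally triangulable} if $X$ is
covered by affine open subsets over which $E$ has coordinates making the generating
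derivation triangular. The next lemma is Snow's theorem \cite{Snow88}. We include a
proof that is valid over any field of characteristic $0$.

\begin{lem}\label{lem:field}
Over a field $k$ of characteristic $0$, every fixed point free triangular
derivation $\partial$ of $k[y,z,u]$ is a translation.
\end{lem}
\begin{proof}
If $r\neq0$, then $y/r$ is a slice and $\Ker\partial\simeq k[y,z,u]/(y)$ is a
polynomial ring in two variables. If $r=q=0$, then $p\in k^{*}$ and the assertion is
clear. So suppose that $r=0$ and $q\neq0$, and put $\Lambda=k[y]/(q)$.

Since $\partial$ is fixed point free, $p$ is a unit of $\Lambda[z]$: its constant
coefficient is a unit of $\Lambda$ and its other coefficients are nilpotent. Let
$P=\int_{0}^{z}p(y,\zeta)\,d\zeta$. The $\Lambda$-algebra endomorphism $z\mapsto P$
of $\Lambda[z]$ is surjective modulo the nilradical of $\Lambda$. It is therefore
surjective, hence bijective. So there is $H\in k[y,z]$ with
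\[
H(y,P(y,z))\equiv z\equiv P(y,H(y,z))\pmod q.
\]
Put $b=P-qu$, so that $\partial y=\partial b=0$. By the first congruence,
$z=H(y,b)+qc$ for some $c\in k[y,z,u]$, and applying $\partial$ gives
$\partial c=1$. By the second, $qu=P(y,H(y,b)+qc)-b$ lies in $q\,k[y,b,c]$. Thus
$k[y,b,c]$ contains $z$ and $u$.
\end{proof}

\section{Two reductions}\label{sec:reductions}

\subsection{Reduction to a discrete valuation ring}

The Theorem is a consequence of the following local statement.

\begin{prop}\label{prop:local}
Let $A$ be a discrete valuation ring containing $\mathbb{Q}$ and let $\partial$ be a
proper locally nilpotent $A$-derivation of $A[y,z,u]$. If $\partial$ induces
translations on the generic fiber and on the closed fiber, then $\partial$ is a
translation.
\end{prop}

\begin{proof}[Proof of the Theorem, given Proposition \ref{prop:local}]
Let $\xi\in X$ be a point of codimension at most $1$. Then $A=\mathcal{O}_{X,\xi}$
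is a field or a discrete valuation ring, and over $A$ the action is generated by a
proper triangular derivation $\partial$ of $A[y,z,u]$. The derivations induced on
the fibers are triangular and fixed point free, so they are translations by Lemma
\ref{lem:field}. Hence $\partial$ is a translation, by Proposition \ref{prop:local}
if $A$ is not a field.

The corresponding coordinates $a,b,c$, the expressions of $y,z,u$ in terms of them,
and the relations $\partial a=\partial b=0$, $\partial c=1$ involve only finitely
many elements of $A$. So the action is a translation over an affine open
neighborhood $U_{\xi}$ of $\xi$, and
$\mathfrak{X}_{U_{\xi}}\simeq\Aff^{2}_{U_{\xi}}$. The union $U$ of the $U_{\xi}$
contains every point of codimension at most $1$, as required.
\end{proof}

\subsection{Reduction to lifting invariants}

\begin{parn}\label{par:notation}
From now on we work under the hypotheses of Proposition \ref{prop:local}. Let $x$ be
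a uniformizing parameter of $A$, let $K$ be its fraction field and $\kappa$ its
residue field. Put $B=A[y,z,u]$ and $R=\Ker\partial$. A bar denotes reduction
modulo $x$, and $\overline{R}$ is the image of $R$ in $\overline{B}=B/xB$. By
hypothesis,
\[
B_{K}=B\otimes_{A}K=K[w,v,s]\ \text{ with }\ \partial=\partial/\partial s,
\qquad
\overline{B}=\kappa[a,b,c]\ \text{ with }\ \overline{\partial}=\partial/\partial c.
\]
In particular $\overline{R}\subset\Ker\overline{\partial}=\kappa[a,b]$.

We normalize these coordinates. Subtract from $w\in K[y,z,u]$ its constant term,
then multiply $w$ and $v$ by suitable powers of $x$, so that $w\in B\setminus xB$
and $v\in B$. Then $w,v\in R$, and $\overline{w}\in\kappa[a,b]$ is not constant.
Since $\kappa$ is infinite, after a linear change of $(a,b)$ the top degree form of
$\overline{w}$ vanishes neither at $(1,0)$ nor at $(0,1)$. Thus
\begin{equation}\label{eq:nonconstant}
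\overline{w}(a,0)\ \text{ and }\ \overline{w}(0,b)\ \text{ are both nonconstant.}
\end{equation}
\end{parn}

\begin{lem}\label{lem:slice}
If $a,b\in\overline{R}$, then $\partial$ is a translation.
\end{lem}
\begin{proof}
The hypothesis says that $\overline{R}=\Ker\overline{\partial}$. Since $x^{n}s\in B$
for large $n$, there is a least $n\geq0$ such that $\partial g=x^{n}$ for some
$g\in B$. If $n>0$, then $\overline{g}\in\Ker\overline{\partial}$, so
$g=g_{0}+xg_{1}$ with $g_{0}\in R$ and $g_{1}\in B$. But then
$\partial g_{1}=x^{n-1}$, which contradicts minimality. So $g$ is a slice and
$B=R[g]$.

It follows that $R\simeq B/gB$ is a finitely generated $A$-algebra. It is flat,
being torsion free. Moreover $R\otimes_{A}K=K[w,v]$, and
$R/xR=\overline{R}=\kappa[a,b]$ because $R\cap xB=xR$. By Theorem
\ref{thm:Sathaye}, $R$ is a polynomial ring in two variables over $A$.
\end{proof}

\section{Lifting invariants from the closed fiber}\label{sec:lift}

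We keep the notation of \S\ref{par:notation}. Condition \eqref{eq:nonconstant} is
symmetric in $a$ and $b$. So, by Lemma \ref{lem:slice}, Proposition
\ref{prop:local} will be proved once we show that $b\in\overline{R}$.

\subsection{A curve which is finite over the invariants}

We first lift the line $\{b=c=0\}$.

\begin{lem}\label{lem:curve}
There is an $A$-algebra homomorphism $\lambda:B\to A[\tau]$ such that:

a) its reduction $\overline{\lambda}:\overline{B}\to\kappa[\tau]$ maps $(a,b,c)$ to
$(\tau,0,0)$;

b) $\tau$ is integral over $\lambda(R)$.
\end{lem}
\begin{proof}
Since $B$ is a polynomial ring over $A$, there is a homomorphism $\lambda_{0}$
satisfying a). Extend it to $B_{K}\to K[\tau]$. For integers $N,e\geq1$, define a
$K$-algebra homomorphism $\lambda:B_{K}=K[w,v,s]\to K[\tau]$ by
\[
\lambda(w)=\lambda_{0}(w),\qquad\lambda(v)=\lambda_{0}(v)+x^{N}\tau^{e},
\qquad\lambda(s)=\lambda_{0}(s).
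\]
By Taylor's formula, for $g\in\{y,z,u\}$ we have
\[
\lambda(g)-\lambda_{0}(g)=\sum_{i\geq1}\frac{x^{Ni}\tau^{ei}}{i!}\,
\lambda_{0}\Bigl(\frac{\partial^{i}g}{\partial v^{i}}\Bigr).
\]
Only finitely many of the polynomials
$\lambda_{0}(\partial^{i}g/\partial v^{i})\in K[\tau]$ are nonzero, and they do not
depend on $N$ or $e$. Fix $N$ such that $x^{N-1}$ clears their denominators. Then,
for every $e$, the three differences above lie in $xA[\tau]$. So $\lambda$ maps $B$
to $A[\tau]$ and satisfies a).

Now put $W=\lambda(w)$ and $V=\lambda(v)$, two elements of $\lambda(R)$. By
\eqref{eq:nonconstant}, $\overline{W}=\overline{w}(\tau,0)$ has degree $d\geq1$. We
can therefore write
\[
W=W_{0}(\tau)+xW_{1}(\tau),\qquad V=V_{0}(\tau)+x^{N}\tau^{e},
\]
where $W_{0},W_{1},V_{0}$ are polynomials over $A$ independent of $e$, and $W_{0}$
has degree $d$ and leading coefficient in $A^{*}$. Then $\tau$ is a root of
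\[
T^{e}\bigl(W-W_{0}(T)\bigr)^{N}-W_{1}(T)^{N}\bigl(V-V_{0}(T)\bigr)\in\lambda(R)[T],
\]
since both terms take the value $x^{N}\tau^{e}W_{1}(\tau)^{N}$ at $T=\tau$. As a
polynomial in $T$, the first term has degree $e+dN$ and leading coefficient in
$A^{*}$. The degree of the second is bounded independently of $e$. So b) holds for
$e$ large.
\end{proof}

\subsection{The equation of its orbit}

Fix $\lambda$ as in Lemma \ref{lem:curve} and extend it to $B[t]\to A[\tau,t]$ by
$t\mapsto t$. The orbit map of the curve has co-morphism
\[
\mu=\lambda\circ\exp(t\partial):B\longrightarrow A[\tau,t].
\]
It satisfies $\mu\circ\partial=\partial_{t}\circ\mu$ and agrees with $\lambda$ on
$R$. Its reduction $\overline{\mu}$ maps $(a,b,c)$ to $(\tau,0,t)$, so
$\overline{\mu}$ is surjective with kernel $b\overline{B}$.

\begin{lem}\label{lem:orbit}
The homomorphism $\mu$ is finite, and its kernel is generated by an element $f\in R$
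such that $\overline{f}\in\kappa^{*}b$.
\end{lem}
\begin{proof}
Applying $\lambda$ to \eqref{eq:proper} shows that $t$ is integral over
$\mu(B)[\tau]$. By Lemma \ref{lem:curve}\,b), $\tau$ is integral over
$\mu(R)=\lambda(R)$. Hence $\mu$ is finite.

The kernel $I$ of $\mu$ is a prime ideal with $I\cap A=0$. The ring $K[\tau,t]$ is a
finite extension of $B_{K}/IB_{K}$, so the latter has dimension $2$ and $I$ has
height $1$. As $B$ is factorial, $I=fB$ for some $f\in B$. Since
$\mu(\partial f)=\partial_{t}\mu(f)=0$, the element $f$ divides
$\partial f=\partial f/\partial s$. Comparing degrees in $s$ gives $\partial f=0$,
that is, $f\in R$.

Consider the exact sequence of finitely generated $B$-modules
\[
0\longrightarrow B/fB\stackrel{\mu}{\longrightarrow}A[\tau,t]\longrightarrow M
\longrightarrow0.
\]
Since $\overline{\mu}$ is surjective, $M=xM$. By Nakayama's Lemma, $M$ is killed by
an element of $1+xB$, so multiplication by $x$ is bijective on $M$. The Snake Lemma
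now shows that $\overline{\mu}$ induces an isomorphism
$\overline{B}/\overline{f}\,\overline{B}\simeq\kappa[\tau,t]$. Therefore
$\overline{f}\,\overline{B}=\Ker\overline{\mu}=b\overline{B}$, and
$\overline{f}\in\kappa^{*}b$.
\end{proof}

Since $\overline{R}$ is a $\kappa$-algebra, Lemma \ref{lem:orbit} gives
$b\in\overline{R}$. This proves Proposition \ref{prop:local}, and with it the
Theorem.

\begin{rem}
Once the two fibers are known to be translations, properness is used only in the
first sentence of the proof of Lemma \ref{lem:orbit}. It cannot be dispensed with.
The derivation $x^{2}\partial_{y}+2y\partial_{z}+(1+xz)\partial_{u}$ over
$\mathbb{C}[x]_{(x)}$ induces translations on both fibers. But it is not proper
\cite[Introduction]{DFJ14}, so it is not a translation.
\end{rem}

\end{document}
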